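\documentclass{article}
\usepackage{amssymb,amsmath}

\def\Vt{{\rm Vert}}
\def\Abs{{\rm Abs}}
\def\Hier{{\rm Hier}}
\def\rk{\mathop{\rm rk}\nolimits}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\T{{\cal T}}
\def\R{{\mathbb R}}
\def\bu{{\bf u}}
\def\la{\langle}
\def\ra{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\sec#1{\bigskip{\large\bf #1}\nopagebreak\medskip}
\def\sub#1{\smallskip{\bf #1}}
\def\st#1{\smallskip{\sc #1}}
\def\qed{\hfill$\square$\smallskip}

\begin{document}

\begin{center}
{\Large Rigidity of hierarchomorphisms of trees\\ and almost orthogonal operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sub{0.1. Hierarchomorphisms and defects of operators.}
Remove finitely many edges from a tree and reassemble the same tree from the pieces. The resulting transformations are Neretin's hierarchomorphisms (spheromorphisms). For the Bruhat--Tits tree $\T_p$ they induce a group $\Hier(\T_p)$ of homeomorphisms of the absolute, now called the Neretin group.

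The {\it defect} of a bounded invertible operator $T$ between real Hilbert spaces is $R=T^*T-1$. By the polar decomposition, $T=A(1+Q)$ with $A$ orthogonal and $Q$ of finite rank (Hilbert--Schmidt, compact) exactly when $R$ is of the same class. By the Feldman--H\'ajek theorem, the Hilbert--Schmidt condition is the one under which $T$ preserves the class of the Gaussian measure. The following is known.

\smallskip

$1^\circ$. (\cite{Ner1}, \cite{Ner2}) The group $\Hier(\T_p)$ acts in spaces of distributions on the absolute by operators with defects of finite rank.

$2^\circ$. (\cite{Ner3}, Theorems 4.1 and 6.2) For a metric tree and $0<\lambda<1$, let $\cH$ be the space spanned by vectors $e_a$, one for each vertex, with $\la e_a,e_b\ra=\lambda^{\rho(a,b)}$. Hierarchomorphisms act in $\cH$ with defects of finite rank. For perfect locally finite trees the same holds in the boundary subspace $\cE\subset\cH$. Spherical representations of such groups were studied later in \cite{Ner4}, \cite{Ner5}.

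$3^\circ$. For the circle there is an exact criterion. A quasisymmetric homeomorphism $g$ acts in $H^{1/2}/\R$ with a Hilbert--Schmidt defect iff it is in the Weil--Petersson class, that is, iff it is absolutely continuous and $\log |g'|\in H^{1/2}$. See \cite{TT}, \cite{Shen}, and \cite{FS} for the Gaussian form of this statement.

\smallskip

The results $1^\circ$--$2^\circ$ are sufficient conditions. I know of no earlier converse to them, and of no lower bound for the rank.

\sub{0.2. The purposes of this paper.}
We replace both theorems of $2^\circ$ by criteria. On the absolute we start from an arbitrary homeomorphism $g$ and an arbitrary operator $T$ that moves supports by $g$.

The first purpose is to describe all such $T$ with a defect of finite rank, and to find the rank up to an absolute constant factor (Theorem 4.1). We prove
$$\rk R\le\tau\le 10^5\,\rk R,$$
where $\tau$ is the least number of points at which the trees must be cut to make $T$ isometric. No bounds on valences or on lengths of edges are needed, and the constant does not depend on $\lambda$. For general trees the maps obtained form a strictly larger class than the hierarchomorphisms.

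The second purpose is a counterpart of $3^\circ$ (Theorem 5.1). For trees of bounded geometry, a Hilbert--Schmidt defect is possible iff $g$ is a hierarchomorphism of the underlying simplicial trees and its logarithmic derivative has a finite Dirichlet sum.

For $\T_p$ and all $\lambda$ with $\cE\ne0$, the conclusion is that {\it a compact defect occurs only for $g\in\Hier(\T_p)$; the operator is then Neretin's operator up to a locally constant sign, and the rank of its defect is comparable with the number of edges that $g$ has to cut.} In particular, the Gaussian construction in $\cE$ extends to no larger group of homeomorphisms.

The numerical constants are not optimized. I do not know the Hilbert--Schmidt criterion for trees of unbounded geometry.

\sub{0.3. The structure of the paper.}
Sections 1--2 fix notation and give examples. Section 3 treats the space $\cH$, where the criteria are easy. Section 4, on defects of finite rank in $\cE$, is the main part. It also removes a logarithmic factor from an inequality of \cite{Deen} on phylogenetic trees (see 4.9). Section 5 treats compact and Hilbert--Schmidt defects in $\cE$.

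\sec{1. Notation and terminology}

\sub{1.1. Trees.}
A {\it metric tree} $J$ is a countable tree whose edges have positive lengths, and $\rho$ is the distance in it. Fix a root $\xi$. We write $v^-$ for the parent of $v$, $|v|$ for the number of edges between $\xi$ and $v$, and $u\wedge v$ for the last common ancestor. The {\it top} of a subtree is its vertex nearest to $\xi$. A statement holds for {\it deep} $v$ if it fails for only finitely many $v$. Limits in $v$ are understood in the same sense.

We consider maps from $J$ to a second tree $J'$, whose attributes carry primes. The main case is $J'=J$. A bijection $g:\Vt(J)\to\Vt(J')$ {\it breaks} an edge $[a,b]$ if $ga$, $gb$ are not adjacent. It is a {\it hierarchomorphism} if $g$ and $g^{-1}$ break finitely many edges and change the lengths of finitely many edges. We do not require the pieces to be moved by a prescribed group.

The defect is also regarded as the form $R(x,y)=\la Tx,Ty\ra-\la x,y\ra$. The defect of $T^{-1}$ has the same rank and the same class as that of $T$.

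\sub{1.2. The space $\cH$ and cuts.}
Fix $0<\lambda<1$ and put $q_v=\lambda^{\rho(v,v^-)}$. The vector $e_\xi$ and the vectors
$$\bu_v=(e_v-q_ve_{v^-})/\sqrt{1-q_v^2},\qquad v\ne\xi,$$
form an orthonormal basis of $\cH$. Let $\cH(X)$ be the closed span of the $e_a$, $a\in X$.

A {\it cut} is a finite set $S$ of points of $J$. Interior points of edges are allowed; we then subdivide these edges, which only enlarges $\cH$. Denote by $\la x,y\ra_S$ the inner product of the projections of $x,y$ to $\cH(S)^\perp$. For $t\notin S$ put $\phi_t(x)=\la x,e_t\ra_S/\|e_t\|_S$. Then
\begin{equation}
\la x,y\ra_{S\cup\{t\}}=\la x,y\ra_S-\phi_t(x)\phi_t(y).\tag{1.1}
\end{equation}
The next lemma is standard, cf. \cite{BLP}.

\st{Lemma 1.1.} a) {\it For a finite subtree $F$, the inverse $L_F$ of the matrix $(\lambda^{\rho(a,b)})_{a,b\in F}$ has the entry $-q/(1-q^2)$, $q=\lambda^{\rho(a,b)}$, at each edge $[a,b]$. Its other off-diagonal entries vanish. Its diagonal entry at $a$ is $1+\sum q^2/(1-q^2)$, the sum being over the edges of $F$ at $a$.}

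b) {\it For $a,b\notin S$, the number $\la e_a,e_b\ra_S$ is positive if $a,b$ lie in one component of $J\setminus S$, and is zero otherwise.}

\st{Proof.} Take the root in $F$. Since the $\bu_v$ are orthonormal, $L_F$ is the matrix of the form $x_\xi^2+\sum(x_v-q_vx_{v^-})^2/(1-q_v^2)$. This gives a). For $F\supset S$, the matrix $(\la e_a,e_b\ra_S)_{a,b\in F\setminus S}$ is inverse to the principal submatrix of $L_F$ on $F\setminus S$. This submatrix is a direct sum of irreducible positive definite blocks with nonpositive off-diagonal entries. The inverse of such a block has positive entries. \qed

Hence, if every way from $X$ to $Y$ meets $S\cup\{t\}$, then
\begin{equation}
\la x,y\ra_S=\phi_t(x)\phi_t(y),\qquad x\in\cH(X),\ y\in\cH(Y).\tag{1.2}
\end{equation}

\sub{1.3. The boundary space.}
Whenever $\cE$ is discussed, trees are {\it perfect} (all valences are $\ge3$) and {\it locally finite} (valences and bounded sets of vertices are finite), as in \cite{Ner3}. The absolute $\Omega=\Abs(J)$ is the Cantor set of ends. The {\it ball} $B_v$ is the set of ends below $v$. Put
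$$h(v)=\lambda^{-2\rho(\xi,v)},\qquad f_v=\sqrt{h(v)}\,e_v,\qquad d_v=h(v)-h(v^-),\qquad d_\xi=1.$$
Then $\la f_u,f_v\ra=h(u\wedge v)$. So $\cH$ is the space of functions $\theta$ on $\Vt(J)$ with $\sum d_v\theta(v)^2<\infty$, and $f_v$ is the indicator of the way $[\xi,v]$.

Let $\cE\subset\cH$ be the closed subspace of those $\theta$ whose value at each vertex is the sum of the values at its children. These are the flows of finite energy, cf. \cite{Lyo}. We regard them as finitely additive functions $\mu$ on clopen sets, with $\mu(B_v)=\theta(v)$, and call $\mu(\Omega)$ the {\it mass}. For a clopen $A$, let $\cE(A)$ consist of the $\mu$ supported by $A$. The restriction $\mu\mapsto\mu|_A$ is a bounded projection onto $\cE(A)$. In coordinates one sees at once that
\begin{equation}
\cE(A)=\bigcap\nolimits_n\cH\bigl(\{v:\ |v|\ge n,\ B_v\subset A\}\bigr).\tag{1.3}
\end{equation}
Thus (1.2) applies to the spaces $\cE(A)$.

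{\it We always assume that $\cE(B_v)\neq0$ for all $v$.} This excludes only branches that are invisible in $\cE$. Let $\nu_v$ be the vector of least norm among the vectors of mass 1 in $\cE(B_v)$. The coordinates of $\nu_v-f_v$ are supported strictly below $v$.

\st{Lemma 1.2.} a) {\it $\nu_v$ is a convex combination of the $\nu_c$, where $c^-=v$.}

b) {\it The $\nu_v$ with $B_v\subset A$ span a dense subspace of $\cE(A)$.}

c) {\it For $x\in A$, the vectors vanishing near $x$ are dense in $\cE(A)$.}

\st{Proof.} a) If the masses $t_c$ of the balls $B_c$ are prescribed and $\sum t_c=1$, the least squared norm is $h(v)+\sum t_c^2(\|\nu_c\|^2-h(v))$, attained at $\sum t_c\nu_c$. The best $t_c$ are positive.

b) The vector $\sum_{|v|=n}\mu(B_v)\nu_v$ has norm $\le\|\mu\|$ and the same coordinates as $\mu$ up to the level $n$. So it tends to $\mu$.

c) By a), $\nu_v$ is a probability measure. It has no atoms, since $\sum d_u=\infty$ along each ray. By dominated convergence, $\|\nu_v|_B\|\to0$ as the ball $B$ shrinks to $x$. \qed

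By b), $\cE$ is the completed boundary space $\overline{\cal E}_\lambda$ of \cite{Ner3}, 5.4.

\sub{1.4. Operators over homeomorphisms.}
Let $g:\Abs(J)\to\Abs(J')$ be a homeomorphism. A bounded invertible operator $T:\cE\to\cE'$ {\it lies over} $g$ if $T\cE(A)=\cE'(gA)$ for all clopen $A$. Every bounded invertible operator of the form $\mu\mapsto g_*(w\mu)$ is of this kind.

We call $g$ a {\it combinatorial hierarchomorphism} if there is an isomorphism $v\mapsto gv$ between the simplicial forests complementary to two finite subtrees, such that $gB_v=B'_{gv}$. If it also preserves the lengths of deep edges, $g$ is a {\it hierarchomorphism of absolutes}. For a combinatorial hierarchomorphism we define, for deep $v$, the {\it logarithmic derivative} and its increment:
$$\kappa(v)=\log(d'_{gv}/d_v),\qquad D\kappa(v)=\kappa(v)-\kappa(v^-).$$

Suppose that $D\kappa(v)=0$ for deep $v$. Then $\kappa$ defines a locally constant function on $\Omega$, and we put
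$$T_\lambda(g)\mu=g_*(e^{-\kappa/2}\mu).$$
All but finitely many terms of the series for $\|T_\lambda(g)\mu\|^2$ and $\|\mu\|^2$ coincide. So $T_\lambda(g)$ is bounded and invertible, and its defect has finite rank. If $g$ is induced by a hierarchomorphism of the tree, then $e^{-\kappa(v)}=h(v)/h'(gv)$, and $T_\lambda(g)$ is the restriction to $\cE$ of the operator $e_a\mapsto e'_{ga}$. This is the operator of \cite{Ner3}, Section 6.

A {\it sign} is the operator of multiplication by a locally constant function $\Omega\to\{\pm1\}$.

\sec{2. Examples}

\sub{2.1. Bruhat--Tits trees.}
In $\T_p$ all valences are $p+1$ and all lengths are 1. For $v\ne\xi$ the uniform measure on $B_v$ has the squared norm $h(v)\bigl(1+(1-\lambda^2)\sum_{n\ge1}(p\lambda^2)^{-n}\bigr)$, and it is the minimizer. So the assumption of 1.3 means $\lambda>p^{-1/2}$, and then $\|\nu_v\|^2\le Ch(v)$.

\sub{2.2. A defect of rank one.}
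Let $J'$ be the tree $J$ with the new metric defined by $h'=(h+1)/2$, and let $g$ be the identity. Every edge becomes shorter, so $g$ is not a hierarchomorphism. But $\kappa=-\log2$, and the defect of $T_\lambda(g)$ is the form $\mu(\Omega)^2$.

\sub{2.3. A Hilbert--Schmidt defect.}
In $\T_p$ choose vertices $v_n$ with disjoint balls, and add $1/n$ to the length of $[v_n^-,v_n]$. For the identity map, $D\kappa$ is square summable and has infinite support. By Theorems 4.1 and 5.1, this map admits a Hilbert--Schmidt defect but no defect of finite rank.

In 2.2 and 2.3 one gets a map of a tree to itself by joining $J$ and $J'$ by an edge and exchanging them.

\sub{2.4. An infinite star.}
Let $a$ be joined to leaves $b,c_1,c_2,\dots$, with $\rho(a,c_n)=n$. Since $\sum\lambda^{2n}<\infty$, the coefficients of $e_a$ and $e_b$ are bounded functionals on $\cH$. So the transposition of $a$ and $b$ acts by a rank one perturbation of the identity, although it breaks infinitely many edges. Some hypothesis on the trees is therefore needed in the next theorem.

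\sec{3. The criteria in the space $\cH$}

\sub{3.1. Formulation.}
Let $g:\Vt(J)\to\Vt(J')$ be any bijection. Put $U(g)e_a=e'_{ga}$ and $\delta_v=\rho'(gv,g(v^-))-\rho(v,v^-)$.

\st{Theorem 3.1.} a) {\it Let all valences be finite. The matrix
$\bigl(\lambda^{\rho'(ga,gb)}-\lambda^{\rho(a,b)}\bigr)$ has finite rank $r$ iff $g$ is a hierarchomorphism. In this case, with the vertex sets identified by $g$, some $16r$ vertices meet all edges of both trees that are broken or change their length.}

b) {\it Let the valences be arbitrary, and let all lengths of edges lie in a segment $[\ell_0,\ell_1]$, $\ell_0>0$. Then $U(g)$ is bounded and invertible with a Hilbert--Schmidt defect iff $g$, $g^{-1}$ break finitely many edges and $\sum\delta_v^2<\infty$. If $U(g)$ is bounded and invertible with a compact defect, then $g$, $g^{-1}$ break finitely many edges and $\delta_v\to0$.}

\smallskip

So, if the edges have only finitely many different lengths, a compact defect characterizes the hierarchomorphisms. In the proof we identify the vertex sets by $g$.

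\sub{3.2. Sufficiency.}
Let finitely many edges of both trees be broken. They divide the trees into finitely many common pieces. The two orientations of a piece differ only along the way between its two tops. So a deep $v$ has the same parent in both trees.

For a hierarchomorphism this gives $U(g)\bu_v=\bu'_v$ for deep $v$, which is Neretin's theorem. Under the hypotheses of b) it gives $\|U(g)\bu_v-\bu'_v\|\le C|\delta_v|$. So $U(g)$ is the sum of a Hilbert--Schmidt operator and a partial isometry with a finite-dimensional kernel. The same holds for $U(g^{-1})$.

\sub{3.3. Necessity in a).}
Let $K,K'$ be the two Gram matrices. By Lemma 1.1 they have inverses $L,L'$ with finite rows and columns. We have $L'(K'-K)L=L-L'$, so $\rk(L-L')\le r$.

Consider the graph, with loops, formed by the nonzero entries of $L-L'$. Apart from loops, it lies in the union of two trees. Take any $m$ disjoint edges or loops of this graph. Any $j$ of them have at most $2j$ vertices, which span fewer than $4j$ edges. So one of these $j$ is adjacent to at most seven others. Hence at least $m/8$ of the chosen edges or loops are mutually nonadjacent. They give a block diagonal submatrix with nonzero blocks, so $m\le8r$.

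Take $m$ maximal. Outside the at most $16r$ vertices involved, $L$ and $L'$ coincide. By Lemma 1.1, the two trees have the same edges there, with the same lengths.

\sub{3.4. Necessity in b).}
We have
$$R(\bu_v,e_{v^-})=(\lambda^{\rho'(v,v^-)}-q_v)/\sqrt{1-q_v^2}.$$
If $R$ is compact, then $\|R\bu_v\|\to0$, so $\delta_v\to0$. If $R$ is Hilbert--Schmidt, we get $\sum\delta_v^2<\infty$. The same applies to the edges of $J'$.

Let an edge $[a,b]$ of $J$ be broken. The way from $a$ to $b$ in $J'$ has at least two edges. One of them, $[c,d]$, has its ends on different sides of $[a,b]$ in $J$. Then $\rho(c,d)\ge\rho(a,b)$ and $\rho'(c,d)\le\rho'(a,b)-\ell_0$. So $|\rho-\rho'|\ge\ell_0/2$ on $[a,b]$ or on $[c,d]$. There are finitely many such edges, and each $[c,d]$ serves finitely many $[a,b]$. Thus finitely many edges of $J$ are broken, and by symmetry the same is true for $J'$. \qed

\sec{4. Defects of finite rank on the absolute}

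\sub{4.1. Formulation.}
Let $T:\cE\to\cE'$ lie over a homeomorphism $g$, and let $r\le\infty$ be the rank of its defect. Denote by $\tau(T)$ the least value of $|S|+|S'|$ over the cuts $S\subset J$, $S'\subset J'$ such that
$$\la T\mu,T\eta\ra_{S'}=\la\mu,\eta\ra_S\qquad\text{for all }\mu,\eta\in\cE.$$
If there are no such cuts, $\tau(T)=\infty$.

\st{Theorem 4.1.} a) $r\le\tau(T)\le10^5r$.

b) {\it The rank $r$ is finite iff $g$ is a combinatorial hierarchomorphism, $D\kappa(v)=0$ for deep $v$, and $T$ is the product of $T_\lambda(g)$ and a sign.}

\smallskip

For $g\in\Hier(\T_p)$, let $k(g)$ be the least number of edges broken by a hierarchomorphism of $\T_p$ that induces $g$.

\st{Theorem 4.2.} {\it For $\lambda>p^{-1/2}$, the rank $r$ of the defect of $T_\lambda(g)$ satisfies}
$$k(g)/(250p^2)\le r\le2k(g).$$

The proofs occupy 4.2--4.8. The inequality $r\le\tau(T)$ follows from (1.1), and the sufficiency in b) was seen in 1.4. So let $r<\infty$. In 4.2--4.4 we make $O(r)$ cuts after which the trees have the same shape. In 4.5--4.7 we make $O(r)$ more cuts after which the inner products agree.

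We identify the two absolutes by $g$. The {\it hull} of a set $Y\subset\Omega$, in either tree, is the union of the geodesics joining its points. A cut $S$ divides $\Omega$ into finitely many clopen {\it classes}: two ends are in one class if the geodesic between them avoids $S$.

\sub{4.2. Ranks and disjoint geodesics.}
The proof of the next lemma computes the rank of an off-diagonal block. For finite Gaussian models this is a case of the trek separation theorem \cite{STD}.

\st{Lemma 4.3.} {\it Let $A$ be a union of classes of a cut $S'\subset J'$. Let $J$ contain $m$ disjoint geodesics from $A$ to $\Omega\setminus A$. Then $m\le|S'|+r$. The same holds with the trees exchanged.}

\st{Proof.} On $\cE(A)\times\cE(\Omega\setminus A)$ the form $\la T\cdot,T\cdot\ra_{S'}$ vanishes. So $\la T\cdot,T\cdot\ra$ has rank $\le|S'|$ there. It remains to show that $\la\cdot,\cdot\ra$ has rank $\ge m$ there.

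On the $i$-th geodesic choose vertices $a_i,b_i$ with $B_{a_i}\subset A$ and $B_{b_i}\subset\Omega\setminus A$, so that all $2m$ balls are disjoint. Then $\la\nu_{a_i},\nu_{b_j}\ra=\la f_{a_i},f_{b_j}\ra$. We apply Gaussian elimination to this matrix, taking the ways $[a_i,b_i]$ in order of decreasing level of their tops.

Suppose that the remaining matrix is $(\la f_{a_j},f_{b_l}\ra_S)$, where $S$ is the set of tops already used. Let $t$ be the top of the next way $[a_i,b_i]$. No other remaining way has a vertex below $t$. So $t$ separates $a_i$ and $b_i$ from each other and from all other remaining endpoints. By (1.2) and Lemma 1.1, the pivot is $\phi_t(f_{a_i})\phi_t(f_{b_i})>0$. By (1.1) and (1.2), the Schur complement is $(\la f_{a_j},f_{b_l}\ra_{S\cup\{t\}})$. Hence the matrix is nonsingular. \qed

\sub{4.3. Passing from one tree to the other.}
We use a classical property of subtrees.

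\smallskip

$(*)$ {\it Suppose that the tops of a family of subtrees form a finite set, and that at most $m$ members can be pairwise disjoint. Then some $m$ vertices meet all members.}

\smallskip

Indeed, take a member whose top $t$ has the greatest level. Every member that meets it contains $t$. Discard all members containing $t$, and repeat.

\st{Lemma 4.4.} a) {\it For each cut $S'\subset J'$ there is a cut $S\subset J$, with $|S|\le2(|S'|+r)$, such that each class of $S$ lies in a class of $S'$. The same holds with the trees exchanged.}

b) {\it Let finite sets $Y_1,\dots,Y_m\subset\Omega$, $|Y_i|\ge2$, have disjoint hulls in $J$. Suppose that at most $n$ of them can have pairwise disjoint hulls in $J'$. Then $m\le2(n+r)$.}

\st{Proof.} Consider $m$ disjoint geodesics of $J$, each joining two different classes of $S'$. Colour the classes in two colours at random. For some colouring, at least $m/2$ of the geodesics have ends of different colours. By Lemma 4.3,
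\begin{equation}
m\le2(|S'|+r).\tag{4.1}
\end{equation}
The geodesics joining different classes have finitely many tops, since the classes are clopen. So $(*)$ gives a).

In b), by $(*)$, a cut $S'$ with $|S'|\le n$ meets the hulls of all $Y_i$ in $J'$. Then each $Y_i$ contains two points of different classes, and (4.1) applies. \qed

\sub{4.4. A common shape.}
A {\it conflict} is a set of four ends $a,b,c,d$ such that the geodesics $ab$ and $cd$ are disjoint in one tree and meet in the other. The idea of counting disjoint conflicts comes from phylogenetics \cite{JKS}, \cite{Deen}.

A finite tree without vertices of valence 2 is determined, up to a unique isomorphism fixing the leaves, by the list of pairs of disjoint ways between its leaves (\cite{SS}, Chapter 6). Let $Z$ be a nonempty clopen set containing no conflict. Exhausting $Z$ by finite sets, we see that its hulls in $J$ and $J'$ become the same simplicial tree when the vertices of valence 2 are erased. Denote this perfect tree by $J_Z$. Each vertex of $J_Z$ is thus a vertex of both $J$ and $J'$.

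\st{Proposition 4.5.} {\it There are cuts $S\subset J$, $S'\subset J'$, with $|S|\le30r$ and $|S'|\le44r$, that have the same classes, and no class contains a conflict.}

\st{Proof.} {\it Step 1.} Take $n$ conflicts whose hulls are disjoint in both trees. Suppose that in each of them $a_ib_i$ and $c_id_i$ are disjoint in $J$ and have a common vertex $t_i$ in $J'$. Colour the components of $J'\setminus\{t_1,\dots,t_n\}$ in two colours so that $a_i,b_i$ get different colours, and so do $c_i,d_i$, for every $i$.

This is possible. The two conditions for $i$ concern only components adjacent to $t_i$, and they can be met with the colour of any one component prescribed. The incidence graph of the components and the points $t_i$ is a tree, so we can treat the $t_i$ one after another, moving away from a root.

Lemma 4.3 gives $2n\le n+r$. Conflicts of the opposite type are treated symmetrically. So at most $2r$ conflicts have disjoint hulls in both trees. By Lemma 4.4b, at most $6r$ conflicts have disjoint hulls in $J$.

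{\it Step 2.} The hulls of conflicts in $J$ have finitely many tops. Otherwise some end $x$ has a conflict in each of its neighbourhoods. A small perturbation of a conflict is a conflict, so these conflicts can be chosen not to contain $x$. We then get infinitely many conflicts with disjoint hulls, contrary to Step 1.

By $(*)$, there is a cut $S_1\subset J$, $|S_1|\le6r$, whose classes contain no conflicts. By Lemma 4.4a, there is a cut $S_1'\subset J'$, $|S_1'|\le14r$, whose classes $Z$ refine those of $S_1$. The hulls of the sets $Z$ are disjoint in $J'$. They are also disjoint in $J$: for two sets in one class of $S_1$, this follows from the absence of conflicts.

{\it Step 3.} By Lemma 4.4a again, there is a cut $S\subset J$, $|S|\le30r$, whose classes refine the sets $Z$. Each point of $S$ lies in the hull of at most one $Z$. Transfer such a point to $J'$ by a fixed homeomorphism between the two hulls of $Z$ that is the identity on the vertices of $J_Z$. Let $S'$ consist of $S_1'$ and the transferred points. Two ends from different sets $Z$ are separated by both $S$ and $S'$. Two ends from one $Z$ are separated by $S$ iff they are separated by $S'$. \qed

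In particular, $g$ is a combinatorial hierarchomorphism. Indeed, a deep vertex of either tree is a vertex of $J_Z$ for a class $Z$, and the identification of the hulls sends deep balls to deep balls.

\sub{4.5. Lowering the rank.}
In 4.5--4.7, $Z$ is a common class of some cuts $S$, $S'$, and $Z$ contains no conflict. Let $R_Z$ be the form $\la T\cdot,T\cdot\ra_{S'}-\la\cdot,\cdot\ra_S$ on $\cE(Z)$, and let $n$ be its rank. To {\it cut at} a vertex of $J_Z$ is to add it to both $S$ and $S'$. This does not affect other classes.

A vertex $t$ of $J_Z$ divides $Z$ into at least three {\it sides}. They are the new classes after cutting at $t$. Write $\phi'_t(\mu)$ for $\phi'_t(T\mu)$. By (1.1),
\begin{equation}
R_Z=\bigoplus\nolimits_{\text{sides }A}R_A+\phi'_t\otimes\phi'_t-\phi_t\otimes\phi_t.\tag{4.2}
\end{equation}
For a deep $v$ with $B_v\subset Z$ we have $\phi_t(\nu_v)=\phi_t(f_v)>0$. So $\phi_t$, and likewise $\phi'_t$, is nonzero on $\cE(A)$ for every nonempty clopen $A\subset Z$. Call a side $A$ {\it flat} if $\phi_t$ and $\phi'_t$ are proportional on $\cE(A)$.

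\st{Lemma 4.6.} {\it If a side $A_3$ at $t$ is not flat, then $\rk R_{A_1}\le n-1$ for every other side $A_1$.}

\st{Proof.} Take a third side $A_2$ and $\mu\in\cE(A_2)$ with $\phi_t(\mu)\ne0$. The map $(\phi_t,\phi'_t):\cE(A_3)\to\R^2$ is onto. So there is a linear map $\sigma:\cE(A_1)\to\cE(A_3)$ such that both functionals vanish on all vectors $\eta+\sigma\eta$. There is also $\eta_0\in\cE(A_3)$ with $\phi_t(\eta_0)=1$ and $\phi'_t(\eta_0)=0$. For $x,\eta\in\cE(A_1)$, (4.2) gives
$$R_Z(x,\eta+\sigma\eta)=R_{A_1}(x,\eta),\qquad R_Z(\mu,\eta+\sigma\eta)=0,\qquad R_Z(\mu,\eta_0)\ne0.$$
This block triangular form shows that $n\ge\rk R_{A_1}+1$. \qed

\sub{4.6. Flat sides.}

\st{Lemma 4.7.} {\it Consider a finite rooted forest in which each vertex other than a leaf has at least two children. Attach independent variables to the leaves, and let $m_v$ be the sum of the variables at or below $v$. Then the number of nonzero coefficients of $Q=\sum c_vm_v^2$ is at most $3\rk Q$.}

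\st{Proof.} We use induction on the number of leaves. If all vertices are isolated, the claim is clear. Otherwise take sibling leaves $x,y$ and put $s=m_x+m_y$. In the operations below, a vertex left without children is deleted. A vertex left with one child is merged with it, and their coefficients are added.

If $c_x=c_y=0$, replace $x,y$ by one leaf with the variable $s$ and the coefficient $0$. Neither the rank nor the number of nonzero coefficients changes.

If $c_x+c_y\ne0$, complete the square in $m_x$ with $s$ fixed. This replaces $x,y$ by one leaf with the coefficient $c_xc_y/(c_x+c_y)$ and lowers the rank by 1. At most three nonzero coefficients are lost.

If $c_x=-c_y\ne0$, the two terms add up to $c_xs(m_x-m_y)$, and $m_x-m_y$ occurs nowhere else. So $\rk Q=2+\rk Q|_{s=0}$. Setting $s=0$ deletes $x,y$, and at most five nonzero coefficients are lost. \qed

Let $o$ be a vertex of $J_Z$, and let $A$ be a union of flat sides at $o$. Orient $J_Z$ away from $o$. In this subsection $v^-$ is the parent for this orientation, and $Z_v$ is the set of ends beyond $v$. The letter $v$ runs over the vertices in the directions of $A$.

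Denote by a tilde the projection to $\cH(S)^\perp$. Let $y_v$, and likewise $y_o$, be the multiple of $\tilde e_v$ (of $\tilde e_o$) on which $\phi_o$ equals 1. By (1.2), the projection of $y_v$ to the line of $y_{v^-}$ is $y_{v^-}$. Also by (1.2), the increments $y_v-y_{v^-}$ are orthogonal to each other and to $y_o$. Let $\alpha_v>0$ be their squared norms. For $\mu\in\cE(A)$ we have
\begin{equation}
\tilde\mu=\phi_o(\mu)y_o+\sum\nolimits_vm_v(\mu)(y_v-y_{v^-}),\qquad m_v(\mu)=\phi_o(\mu|_{Z_v}).\tag{4.3}
\end{equation}
Indeed, $\tilde\mu$ lies in the closed span of these vectors by (1.3). By (1.2), the part of $\mu$ outside $Z_v$ is orthogonal to $y_v-y_{v^-}$. For the part inside, the products with $y_v$ and $y_{v^-}$ are $m_v(\mu)\|y_v\|^2$ and $m_v(\mu)\|y_{v^-}\|^2$.

The same expansion holds for $T\mu$ in $J'$. By flatness, $m'_v=wm_v$ with one constant $w\ne0$ for each side. We absorb this constant into the increments, and denote their new squared norms by $\alpha'_v$.

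Now cut at $o$. The vectors $\mu$ and $T\mu$ are then represented by the same sequence $(m_v(\mu))$, in the $\ell^2$-spaces with the weights $\alpha_v$ and $\alpha'_v$. In both spaces a vertex $t$ is represented by a multiple of the indicator of the way $(o,t]$.

Call the edge $[v^-,v]$ {\it bad} if $\alpha_v\ne\alpha'_v$. The forms $\alpha_vm_v^2$ and $\alpha'_vm_v^2$ are the squared components of $\mu$ and $T\mu$ along the corresponding increments, and the directions of these increments do not depend on $o$. So badness depends only on the oriented edge.

\st{Lemma 4.8.} {\it There are at most $3(n+2)$ bad edges. After cutting at $o$ and at their endpoints, the two inner products coincide on $\cE(A)$.}

\st{Proof.} By (4.2), the form $\sum(\alpha'_v-\alpha_v)m_v^2$ on $\cE(A)$ has rank $\le n+2$. For each $v$ at a given level of $J_Z$, choose one vector of $\cE(Z_v)$ with $m_v=1$. On their span we get a form as in Lemma 4.7, whose coefficients at all higher vertices are $\alpha'_v-\alpha_v$. The level is arbitrary, so the first claim follows.

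After the further cuts, each of the two norms is the distance from $(m_v(\mu))$ to the same finite-dimensional space of sequences. This space contains the coordinate vectors of all bad edges. So the distance does not depend on their weights. \qed

\sub{4.7. Proof of Theorem 4.1.}
Put $N(0)=0$, $N(1)=40$, $N(2)=200$, and $N(n)=500(n-2)-1$ for $n\ge3$. We show by induction on $n$ that {\it cutting at no more than $N(n)$ vertices of $J_Z$ makes the two inner products equal on $\cE(Z)$.} Let $n\ge1$.

\smallskip

{\it Case 1: some vertex has two sides that are not flat.} Cut at this vertex. By Lemma 4.6 and (4.2), the ranks $n_i$ on the sides satisfy $n_i\le n-1$ and $\sum n_i\le n+2$. It suffices to check that $1+\sum N(n_i)\le N(n)$.

For $n=1,2,3$ the sum is at most $0$, $160$, $440$. Let $n\ge4$, and note that $N(n_i)\le100n_i$ for $n_i\le2$. If at least two $n_i$ are $\ge3$, the sum is at most $500(n+2-4)-2$. If exactly one is, say $n_1=n-j$ with $j\ge1$, the sum is at most $N(n)-500j+100(j+2)$. If none is, the sum is at most $100(n+2)$. Each of these bounds is less than $N(n)$.

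\smallskip

{\it Case 2: each vertex has at most one side that is not flat.} Walk along $J_Z$, always stepping in the direction of that side.

If the walk stops at $o$, all sides at $o$ are flat, and we apply Lemma 4.8 with $A=Z$. If it turns back along an edge, we apply Lemma 4.8 at both ends of this edge, to the sides facing away from it. We use at most $2(1+6(n+2))\le38n\le N(n)$ vertices.

Otherwise the walk is a ray $o_1,o_2,\dots$ leading to an end $x$. Let $A_j$ be the union of the sides at $o_j$ that do not contain $x$. These sides are flat, and the $A_j$ increase to $Z\setminus\{x\}$. Orient all edges away from $x$. By Lemma 4.8 for all $j$, there are at most $3(n+2)$ bad edges in the whole of $J_Z$. Cut at their endpoints.

For large $j$, one more cut at $o_j$ makes the products equal on $\cE(A_j)$. But $e_{o_j}\to0$ weakly in both trees. So, by (1.1), the effect of this last cut on fixed vectors tends to zero. The products therefore agree on $\bigcup\cE(A_j)$ without it. This union is dense in $\cE(Z)$ by Lemma 1.2c. The induction is complete.

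\smallskip

Now take the cuts of Proposition 4.5. The form $\la T\cdot,T\cdot\ra_{S'}-\la\cdot,\cdot\ra_S$ is the direct sum of the forms $R_Z$. So $\sum\rk R_Z\le r+|S|+|S'|\le75r$. Since $N(n)\le500n$, we get
$$\tau(T)\le74r+2\cdot500\cdot75r\le10^5r.$$
This proves a).

For b), let $S,S'$ be the final cuts. We know that $g$ is a combinatorial hierarchomorphism, and we identify deep vertices by $g$. Let $t$ be a vertex so deep that no point of either cut lies at or below it. Let $v,s$ be two of its children. For $\mu\in\cE(B_v)$, the equality $\la\mu,\nu_s\ra_S=\la T\mu,T\nu_s\ra_{S'}$ reads
\begin{equation}
\|f_t\|_S^2\,\mu(\Omega)=\|f'_t\|_{S'}^2\,(T\mu)(\Omega)\,(T\nu_s)(\Omega).\tag{4.4}
\end{equation}
So $(T\mu)(\Omega)=w\mu(\Omega)$ on $\cE(B_v)$, for a constant $w\ne0$. Applying this to the restrictions of $\mu$ to smaller balls, we get $T\mu=wg_*\mu$ on $\cE(B_v)$.

For each vertex $u$ at or below $v$, (4.4) with $u$ in place of $t$ now gives $\|f_u\|_S^2=w^2\|f'_u\|_{S'}^2$. For $u$ below $v$, the increment $f_u-f_{u^-}$ is orthogonal to $f_{u^-}$ and to $\cH(S)$, and similarly in $J'$. Subtracting, we obtain $d_u=w^2d'_u$. Thus $\kappa$ is constant below $v$, and $w=\pm e^{-\kappa/2}$. \qed

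\sub{4.8. Proof of Theorem 4.2.}
Let a hierarchomorphism of $\T_p$ break $k$ edges. Its inverse also breaks $k$ edges. Cut all these edges at their midpoints. The resulting pieces of the two trees, with their half-edges, are isometric. By the proof of Lemma 1.1, the cut inner products agree. So $r\le2k(g)$.

Conversely, take the classes of Proposition 4.5. Their number $m$ is at most $1+30pr$. Contract the hull of each class in $J$ to a point. We get a finite tree in which all vertices except these $m$ points have valence $p+1\ge3$. So it has at most $2m$ edges. Let $X$ be the set of endpoints of these edges in $J$, so $|X|\le4m$. Define $X'\subset J'$ in the same way.

The vertices outside $X$ are exactly the vertices of valence $p+1$ of the trees $J_Z$. The same holds for $X'$. This gives a bijection between the complements of $X$ and $X'$, which induces $g$.

Next, $|X|=|X'|$. Indeed, take large finite subtrees $F\supset X$, $F'\supset X'$ whose complements correspond to each other. They have equally many outgoing edges, so $(p-1)|F|+2=(p-1)|F'|+2$.

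Extend the bijection arbitrarily to $X\to X'$. A broken edge either has an endpoint in $X$, or corresponds to an edge of some $J_Z$ that contains a point of $X'$ in its interior. So $k(g)\le(p+1)|X|+|X'|\le4(p+2)m$. For $r\ge1$ this is at most $250p^2r$. For $r=0$ the sets $X,X'$ are empty. \qed

\sub{4.9. Remark. Phylogenetic trees.}
Consider two finite trees with the same leaves and with all interior valences equal to 3. By Menger's theorem, the parsimony score of a two-colouring of the leaves is the largest number of disjoint ways joining different colours. The two-state parsimony distance $d^2_{\rm MP}$ is the largest difference between the scores in the two trees. So Lemma 4.3 holds with $r=d^2_{\rm MP}$.

Lemma 4.4 and Steps 1--2 of Proposition 4.5 use nothing else about $r$. The cut $S_1'$ has at most $28r+1$ classes. They contain no conflicts and have disjoint hulls in both trees, so they form an agreement forest. The tree bisection and reconnection distance $d_{\rm TBR}$ is the least size of an agreement forest, minus one \cite{AS}. Hence
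$$d_{\rm TBR}\le28\,d^2_{\rm MP}.$$
In \cite{Deen} this was proved with an additional logarithmic factor. A linear bound was known for an unbounded number of states \cite{JKS}.

\sec{5. Compact and Hilbert--Schmidt defects on the absolute}

\sub{5.1. Formulation.}
A tree has {\it bounded geometry} if its valences are bounded, the lengths of its edges lie in a segment $[\ell_0,\ell_1]$ with $\ell_0>0$, and $\|\nu_v\|^2\le Ch(v)$. The ratio $\|\nu_v\|^2/h(v)$ depends only on the isometry type of the branch at $v$. So all these conditions hold, under the assumptions of 1.3, if the isometry group has finitely many orbits of vertices.

\st{Theorem 5.1.} {\it Let $J,J'$ have bounded geometry, and let $g$ be a homeomorphism of their absolutes.}

a) {\it An operator with a Hilbert--Schmidt defect lies over $g$ iff $g$ is a combinatorial hierarchomorphism and}
\begin{equation}
\sum\nolimits_v\bigl(\kappa(v)-\kappa(v^-)\bigr)^2<\infty.\tag{5.1}
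\end{equation}

b) {\it Let the edges of $J,J'$ have only finitely many different lengths. If $T$ lies over $g$ and has a compact defect, then $g$ is a hierarchomorphism of absolutes, and $T$ is the product of $T_\lambda(g)$ and a sign. In particular, the defect has finite rank.}

\smallskip

The proof is given in 5.2--5.5. In 5.2--5.4, $T$ lies over $g$ and its defect $R$ is compact.

\sub{5.2. Deep balls go to balls.}
For $\mu\in\cE(B_v)$ we have $h(v)\mu(\Omega)^2\le\|\mu\|^2$. So unit vectors of $\cE(B_v)$ tend weakly to zero as $v\to\infty$. Therefore
\begin{equation}
\|R|_{\cE(B_v)}\|\to0.\tag{5.2}
\end{equation}

A {\it bunch} at $v$ is a nonempty union of balls $B_c$ with $c^-=v$. We claim that the image of a bunch $A$ at a deep vertex $v$ is a bunch at a deep vertex.

Colour $gA$ red and its complement blue. Take a minimal finite subtree $F\subset J'$ such that each branch hanging from $F$ has one colour. Suppose that $F$ has two leaves $t_1\ne t_2$. By minimality, a red and a blue branch hang at each $t_i$.

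Each such branch contains a ball $B'_c$ with $c$ at most two edges from $t_i$. Normalize the corresponding vectors $\nu'_c$. We obtain red unit vectors $x_1,x_2$ and blue unit vectors $y_1,y_2$ with
$$\la x_i,y_j\ra=\la x_i,e'_{t_i}\ra\,\la y_j,e'_{t_j}\ra\,\lambda^{\rho'(t_i,t_j)}.$$
The first two factors are at least $\gamma=C^{-1/2}\lambda^{2\ell_1}$. So the determinant of this $2\times2$ matrix is at least $\gamma^4(1-\lambda^{2\ell_0})$.

On the other hand, $v$ separates $A$ from its complement. So the matrix $(\la T^{-1}x_i,T^{-1}y_j\ra)$ is singular by (1.2). By (5.2), the difference of the two matrices tends to zero. This is impossible for deep $v$.

Thus $F$ is a single vertex $t$, and $gA$ is a union of branches at $t$. By uniform continuity, $gA$ lies in a deep ball. So $t$ is deep, and $gA$ is a bunch at $t$. The claim is proved, and it holds for $g^{-1}$ as well.

Let $v$ be deep. Then $gB_v$ is a bunch at a deep vertex $t$. If it is not a ball, it contains at least two, but not all, of the balls of the children of $t$. Take one such ball inside it and one outside. The preimage of their union is a bunch that meets $B_v$, does not contain it, and is not contained in it. But a bunch and a ball are always nested or disjoint.

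So $g$ and $g^{-1}$ send deep balls to balls. Since they preserve inclusions, $g$ is a combinatorial hierarchomorphism. From now on we identify deep vertices by $g$.

\sub{5.3. Proof of b).}
Let $w_v$ be the mass of $T\nu_v$. If $B_u$, $B_v$ are disjoint and $u\wedge v$ is deep, then
\begin{equation}
R(\nu_u,\nu_v)=w_uw_vh'(u\wedge v)-h(u\wedge v).\tag{5.3}
\end{equation}
If $u,v$ are at a bounded distance from each other, the left side is $o(h(u\wedge v))$ by (5.2). Let $a,b$ be two children of $v$, and let $s$ be a sibling of $v$. Applying (5.3) to the pairs $(a,s)$, $(v,s)$, $(a,b)$, we get
\begin{equation}
w_v/w_{v^-}\to1,\qquad w_v^2h'(v)/h(v)\to1.\tag{5.4}
\end{equation}
Hence $\rho'(v,v^-)-\rho(v,v^-)\to0$.

Now let the set of lengths be finite. Then deep edges keep their lengths, so $g$ is a hierarchomorphism of absolutes. On a deep branch, $h/h'$ is a constant $w^2$. By (5.4), the $w_v$ have a constant sign on this branch, and they tend to $w$ for a suitable choice of the sign of $w$.

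By Lemma 1.2a, $w_v$ is a convex combination of the numbers $w_u$ from any lower level. So $w_v=w$ on the whole branch. By Lemma 1.2b, $T$ multiplies the masses of all vectors supported by its ball by $w$. As in 4.7, this means that $T\mu=wg_*\mu$ there. \qed

\sub{5.4. Necessity in a).}
Let $R$ be Hilbert--Schmidt. We keep (5.3) and (5.4). The vectors $\zeta_v=\nu_v-\nu_{v^-}$ have mass zero, and $\|\zeta_v\|^2\le4Ch(v)$.

By minimality, $\nu_c$ is orthogonal to the vectors of mass zero in $\cE(B_c)$. It is also orthogonal to the vectors of mass zero supported by any ball disjoint from $B_c$. By Lemma 1.2a, it follows that $\zeta_u\perp\zeta_v$ whenever $u^-\ne v^-$. The valences are bounded, so the numbers
$$\varepsilon_v=\|R\zeta_v\|/\sqrt{h(v)}$$
are square summable.

Let $c$ be a sibling of $v^-$, and let $t$ be their parent. By (5.3), $R(\zeta_v,\nu_c)=(w_v-w_{v^-})w_ch'(t)$. Together with (5.4), this gives
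\begin{equation}
w_v/w_{v^-}=1+O(\varepsilon_v).\tag{5.5}
\end{equation}
Take $a,b,s$ as in 5.3. Then $\nu_a-\nu_s=\zeta_a+\zeta_v-\zeta_s$, and
$$R(\nu_a-\nu_s,\nu_b)=w_b\bigl(w_ah'(v)-w_sh'(v^-)\bigr)-d_v.$$
The quantities $d_v$, $h(v)$, $w_v^2h'(v)$ are comparable. So (5.5) yields
$$w_v^2d'_v/d_v=1+O(\varepsilon_a+\varepsilon_b+\varepsilon_v+\varepsilon_s).$$
Each vertex occurs in boundedly many of these estimates. Hence $\kappa(v)+2\log|w_v|$ is square summable. The increments of $\log|w_v|$ are square summable by (5.5), and (5.1) follows.

\sub{5.5. Sufficiency in a).}
Let (5.1) hold, and put $w_v=e^{-\kappa(v)/2}$. Let $X$ be the set of vertices of the forest on which $g$ is defined, and let $X'=gX$. Define $V:\cH(X)\to\cH'(X')$ by $Vf_v=w_vf'_v$.

The vectors $\bu_v=(f_v-f_{v^-})/\sqrt{d_v}$ with $v,v^-\in X$ form an orthonormal basis in a subspace of finite codimension of $\cH(X)$. We have
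$$V\bu_v=\bu'_v+\Bigl(1-\frac{w_{v^-}}{w_v}\Bigr)\frac{f'_{v^-}}{\sqrt{d'_v}}.$$
The vectors $f'_{v^-}/\sqrt{d'_v}$ are bounded, since the lengths are at least $\ell_0$. Their coefficients are square summable by (5.1). So $V$ is bounded and $V^*V-1$ is Hilbert--Schmidt.

The same construction for $g^{-1}$ gives the inverse of $V$. By (1.3), $V\cE(A)=\cE'(gA)$ for each clopen $A$. The restriction of $V$ to $\cE$ is the required operator. \qed

\end{document}
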